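\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Rm}{{\mathscr R}}
\newcommand{\Km}{{\mathscr K}}
\newcommand{\Fm}{{\mathscr F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ap}{{\bf a}^+}
\newcommand{\am}{{\bf a}^-}
\newcommand{\ok}{{\bf k}}
\newcommand{\oh}{{\bf h}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}
\title[Boundary vectors and the $G_2$ reflection equation]
{Boundary vectors for quantized coordinate rings\\
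and the $G_2$ reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}
The reduction of the tetrahedron equation to the Yang-Baxter equation
by boundary vectors rests on product vectors fixed by the 3d $R$.
We determine all such vectors with nonzero vacuum component
for the intertwiners of the quantized coordinate rings
of types $A_2$, $B_2$ and $G_2$.
The list contains the $G_2$ vector conjectured by Kuniba in 2018,
an unexpected further $G_2$ vector,
and two one-parameter families for $B_2$.
It yields matrix product solutions to the $G_2$ reflection equation,
and solutions to the factorization equations for
every symmetrizable Kac-Moody algebra.

\section{Introduction}\label{sec:1}
The representation theory of the quantized coordinate ring $A_q(sl_3)$
provides a solution $\Rm$ of the tetrahedron equation \cite{Za}
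on three copies of the $q$-oscillator Fock space \cite{KV}.
Kuniba and Sergeev \cite{KS} found two vectors, called boundary vectors,
whose tensor cubes are fixed by $\Rm$.
When one direction of a three dimensional lattice is closed off by them,
one factor $\Rm$ drops out of the tetrahedron equation
and a Yang-Baxter equation is left.
Kuniba and Okado \cite{KO2} worked this out for a single $\Rm$
and showed that the choice of the vectors decides
which quantum affine algebra governs the result.

The method is not tied to $sl_3$.
The counterparts of $\Rm$ for $B_2=C_2$ and $G_2$ are
the operators $\Km$ \cite{KO1} and $\Fm$ \cite{KOY}
on four and six Fock spaces,
and they can be eliminated in the same way
once their boundary vectors are known.
For $\Km$, three boundary vectors were conjectured in \cite[eq.(78)]{KP1}
and established in an appendix of \cite{KP2}.
For $\Fm$, Kuniba \cite[Sec.6]{K1} (see also \cite[Chap.8]{K2})
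conjectured the relation
\begin{equation}\label{conj}
\Fm\,(\eta_2\otimes\eta_1)^{\otimes 3}=(\eta_2\otimes\eta_1)^{\otimes 3},\qquad
\eta_1=\sum_{m\ge0}\frac{|m\rangle}{(q;q)_m},\quad
\eta_2=\sum_{m\ge0}\frac{|m\rangle}{(q^3;q^3)_m},
\end{equation}
together with its dual.
Assuming it, he obtained a family of solutions to the $G_2$ case of
Cherednik's factorization equations \cite{Ch}.
To our knowledge (\ref{conj}) has remained open, and it has not been known,
even for $\Rm$, whether the vectors found so far are the only ones.

In this paper we prove (\ref{conj}) and classify the boundary vectors
for all three operators (Theorem \ref{th:main}).
No formula for $\Fm$ is needed.
The intertwining relation involves Fock spaces and
a finite dimensional module.
The usual reduction evaluates the Fock spaces on special vectors,
and we evaluate the module on a special vector as well.
This gives a linear equation which product vectors satisfy
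factor by factor and which is strong enough to identify them.
Besides (\ref{conj}) we find a second $G_2$ vector containing odd states,
and we show that the three known vectors for $\Km$
lie on two continuous families.
The classification is then obtained from the $q$-Serre relations.

Some neighboring results should be mentioned.
Through the correspondence with PBW bases \cite{KOY},
the invariance of the vectors made of even states only
is a form of the factorization of the split quasi $K$-matrix
with vanishing nonstandard parameters, due to
Dobson and Kolb \cite{DK} and Wang and Zhang \cite{WZ}.
We do not claim that case as new; it does not cover (\ref{conj}).
Our special vectors in the modules are modeled on the spherical vectors
of Koornwinder \cite{Ko} and Letzter \cite{Le}
and on the vertex-face intertwining vectors (cf.\ \cite{St}).
The parameter values in our list parallel the constraints on
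the generalized $q$-Onsager algebras found by
Baseilhac and Belliard \cite{BB}.
The proofs below do not use these theories.

Section \ref{sec:2} sets up the intertwiners, the reduction
and the candidate vectors.
Section \ref{sec:3} gives a criterion for invariance and verifies it.
The classification and its consequence for the $G_2$ reflection equation
are in Section \ref{sec:main}.
Section \ref{sec:gen} treats higher rank and the eigenvalues of the
reduced operators.

We work over $\C$ with a transcendental number $0<q<1$, and write
\begin{align*}
&(z;q)_m=\prod_{j=0}^{m-1}(1-zq^j),\quad
(z_1,\ldots,z_k;q)_\infty=\prod_{j=1}^k(z_j;q)_\infty,\\
&[m]_q=\frac{q^m-q^{-m}}{q-q^{-1}},\quad [m]_q!=\prod_{j=1}^m[j]_q .
\end{align*}

\section{Reducing the intertwining relation by boundary vectors}\label{sec:2}
Let $F=\bigoplus_{m\ge0}\C|m\rangle$ be the Fock space with the operators
\begin{equation*}
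\ap|m\rangle=|m+1\rangle,\quad
\am|m\rangle=(1-q^{2m})|m-1\rangle,\quad
\oh|m\rangle=m|m\rangle,\quad \ok=q^{\oh+\frac12}.
\end{equation*}
They obey
\begin{equation}\label{osc}
\ok\,{\bf a}^\pm=q^{\pm1}{\bf a}^\pm\ok,\qquad
{\bf a}^\pm{\bf a}^\mp=1-q^{\mp1}\ok^2 .
\end{equation}
For the bilinear form $\langle m|n\rangle=(q^2;q^2)_m\delta_{m,n}$
the operator $\ok$ is symmetric and $\ap$ is the transpose of $\am$.
A hat, as in $\hat F$, indicates that infinite sums of basis vectors are allowed.

Let $\g$ be of type $A_2$, $B_2$ or $G_2$, with Cartan integers
$a_{21}=-1$ and $a_{12}=-r$, where $r=1,2,3$ respectively.
Put $q_1=q$, $q_2=q^r$.
The algebra $U_q(\g)$ has the usual generators $e_i,f_i,k_i^{\pm1}$,
with $k_ie_jk_i^{-1}=q_i^{a_{ij}}e_j$ and
\begin{equation*}
\Delta e_i=e_i\otimes1+k_i\otimes e_i,\quad
\Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i,\quad
\Delta k_i=k_i\otimes k_i .
\end{equation*}
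We denote the simple roots, fundamental weights and simple reflections by
$\alpha_i,\varpi_i,s_i$, and the subalgebras generated by the $e_i$ and
by the $f_i$ by $U^+$ and $U^-$.
Until Section \ref{sec:gen} modules are finite dimensional and of type 1.
The irreducible one with highest weight $\lambda$ is $V(\lambda)$.
Their matrix elements span the quantized coordinate ring $A_q(\g)$.

For $U_q(sl_2)$ let $V_n$ be the irreducible module of dimension $n+1$,
and let $v_+$, $v_-=fv_+$ be the standard basis of $V_1$.
The ring $A_q(sl_2)$ has a representation $\pi$ on $F$.
Applying $\pi$ to the matrix elements of a module $M$ gives an operator
$L=L^M$ on $M\otimes F$, and
\begin{equation}\label{L}
L^{V_0}=1,\qquad
L^{V_1}=\begin{pmatrix}\am&\ok\\-\ok&\ap\end{pmatrix},\qquad
L^{M\otimes N}=L^M_{13}L^N_{23}.
\end{equation}
These operators commute with homomorphisms of modules,
so they are determined by (\ref{L}).
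They are invertible, since $L^{V_1}$ has the inverse
$\left(\begin{smallmatrix}\ap&-q^{-1}\ok\\ q\ok&\am\end{smallmatrix}\right)$.
If $v$ is a highest weight vector of $V_n$ and $y\in F$, then
\begin{equation}\label{hw}
L(v\otimes y)=\sum_{p=0}^n\gamma_p\,f^pv\otimes\ok^p(\am)^{n-p}y,
\qquad \gamma_0=1,\quad \gamma_p\ne0 .
\end{equation}
To see this, take $v=v_+^{\otimes n}$ and compare the coefficients of
$v_-^{\otimes p}\otimes v_+^{\otimes(n-p)}$.

Let $F_i$ be the Fock space with $q$ replaced by $q_i$.
Restricting a $U_q(\g)$-module $M$ to the $i$th copy of $U_{q_i}(sl_2)$,
we get an operator $L_i$ on $M\otimes F_i$.
Let $\bi=(i_1,\ldots,i_l)$ and $\bj=(j_1,\ldots,j_l)$ be the two reduced words
of the longest element $w_0$, in either order; $l=3,4,6$.
Set
\begin{equation*}
F_\bi=F_{i_1}\otimes\cdots\otimes F_{i_l},\qquad
L_\bi=L_{i_1}\cdots L_{i_l}\in\mathrm{End}(M\otimes F_\bi),
\end{equation*}
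where the $k$th factor acts on $M$ and on the $k$th Fock space.
The entries of the $L_\bi$ define a representation $\pi_\bi$ of $A_q(\g)$.
By Soibelman's theorem \cite{So} (see \cite{KOY}),
$\pi_\bi$ and $\pi_\bj$ are irreducible and
there is a unique isomorphism $\Phi:F_\bi\to F_\bj$ with
\begin{equation}\label{Phi}
\Phi L_\bi=L_\bj\Phi\quad\text{for all }M,\qquad
\Phi|0,\ldots,0\rangle=|0,\ldots,0\rangle .
\end{equation}
The operators $\Rm,\Km,\Fm$ are $\Phi P$ with $\bi=(1,2,1,\ldots)$,
where $P$ reverses the order of the tensor factors.
Some authors multiply the off-diagonal entries in (\ref{L})
by constants $c_i^{\pm1}$.
This conjugates $L_1$ and $L_2$ by one and the same diagonal operator on $M$
and does not change $\Phi$.

Put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ and
$\wt|m_1,\ldots,m_l\rangle=\sum_km_k\beta_k$.
The word $\bj$ gives the same roots in the reverse order,
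and in particular $\beta_l=\alpha_{j_1}$.
By (\ref{L}), $L_i$ sends $M_\mu\otimes|m\rangle$ into the sum of the spaces
$M_{s_i\mu+(m-m')\alpha_i}\otimes|m'\rangle$. Therefore
\begin{equation}\label{wt}
\text{the block of $L_\bi$ from $M_\mu$ to $M_\nu$ raises $\wt$ by $w_0\mu-\nu$.}
\end{equation}

\begin{lemma}\label{le:Phi}
(i) $\Phi$ preserves $\wt$.
(ii) The transpose of $\Phi$ is $\Phi^{-1}$.
(iii) $\Phi|0,\ldots,0,m\rangle=|m,0,\ldots,0\rangle$.
\end{lemma}

\begin{proof}
(i) The vacuum generates $F_\bi$, and (\ref{wt}) is the same for both words.

(ii) Let $\omega$ be the automorphism
$e_i\mapsto-f_i$, $f_i\mapsto-e_i$, $k_i\mapsto k_i^{-1}$.
It reverses the coproduct, so $t\mapsto t\circ\omega$
reverses the product of $A_q(\g)$ and preserves its coproduct.
In rank one the transpose of $\pi(t)$ is $\pi(t\circ\omega)$,
as one checks on the four generators in (\ref{L}).
Hence the same holds for $\pi_\bi$ and $\pi_\bj$.
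The transpose of $\Phi$ is thus a normalized intertwiner $F_\bj\to F_\bi$.

(iii) By (i) the two sides agree up to a scalar $\phi$.
Let $v$ be the highest weight vector of a module $V(\mu)$ with
$\langle\mu,\alpha_{i_l}^\vee\rangle=m$, and let
$T=\langle0|L_{i_1}|0\rangle\cdots\langle0|L_{i_{l-1}}|0\rangle$.
Since $\bj=(j_1,i_1,\ldots,i_{l-1})$, (\ref{Phi}) gives
\begin{equation*}
T\,\langle0|L_{i_l}|m\rangle\,v=\phi\,\langle0|L_{j_1}|m\rangle\,Tv .
\end{equation*}
By (\ref{hw}), $Tv$ is a nonzero extremal vector of weight
$s_{i_1}\cdots s_{i_{l-1}}\mu$.
As $\beta_l=\alpha_{j_1}$, it is a highest weight vector of
a copy of $V_m$ for the index $j_1$, and $q_{j_1}=q_{i_l}$.
Using (\ref{hw}) again, we find that the two sides are
$(q_{i_l}^2;q_{i_l}^2)_mTv$ and $\phi\,(q_{i_l}^2;q_{i_l}^2)_mTv$.
\end{proof}

By (i), $\Phi$ extends to the completed spaces.
Let $\eta_i=\sum_mc_{i,m}|m\rangle\in\hat F_i$ with $c_{i,0}=1$ $(i=1,2)$,
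and write $\eta_\bi=\eta_{i_1}\otimes\cdots\otimes\eta_{i_l}$.
We call $(\eta_1,\eta_2)$ a {\em boundary pair} if
\begin{equation}\label{bp}
\Phi\,\eta_\bi=\eta_\bj .
\end{equation}
By (ii) the dual relation $\langle\eta_\bj|\Phi=\langle\eta_\bi|$ then holds too.
The reduction of \cite{KS,KO2} takes the following form.
For two boundary pairs $(\eta_1,\eta_2)$ and $(\eta'_1,\eta'_2)$ set
\begin{equation}\label{S}
S_i(z)=\langle\eta'_i|z^\oh L_i|\eta_i\rangle\in\mathrm{End}(M)[[z]] .
\end{equation}
Write $x^\beta=x_1^{n_1}x_2^{n_2}$ for $\beta=n_1\alpha_1+n_2\alpha_2$.
Multiply (\ref{Phi}) by $x^{\wt}$, which commutes with $\Phi$,
and evaluate it between $\langle\eta'_\bj|$ and $|\eta_\bi\rangle$.
Then $\Phi$ disappears and we are left with
\begin{equation}\label{braid}
S_{i_1}(x^{\beta_1})\cdots S_{i_l}(x^{\beta_l})
=S_{j_1}(x^{\beta_l})\cdots S_{j_l}(x^{\beta_1}).
\end{equation}

Now we introduce the candidates.
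For $u\in\C^\times$ let $\chi(u)=\sum_mc_m(u)|m\rangle\in\hat F$
be the solution of
\begin{equation}\label{chi}
(\am-\ap)\chi(u)=(u+u^{-1})\,\ok\,\chi(u),\qquad c_0(u)=1 .
\end{equation}
This is the recursion
$(1-q^{2m})c_m=(u+u^{-1})q^{m-\frac12}c_{m-1}+c_{m-2}$ with $c_{-1}=0$,
which is solved by
\begin{equation}\label{gen}
\sum_{m\ge0}q^{\frac{m(m-1)}2}c_m(u)z^m
=(-q^{\frac12}uz,\,-q^{\frac12}u^{-1}z;\,q^2)_\infty .
\end{equation}
Clearly $\chi(u^{-1})=\chi(u)$ and $\chi(-u)=(-1)^\oh\chi(u)$.
We write $\chi_i(u)$ for $\chi(u)$ with $q$ replaced by $q_i$.

\begin{example}\label{ex:chi}
One has
\begin{align*}
&\chi(q^{\frac12})=\sum_{m\ge0}\frac{|m\rangle}{(q;q)_m},\qquad
\chi(\I)=\sum_{m\ge0}\frac{|2m\rangle}{(q^4;q^4)_m},\\
&\chi(q^{\frac32})=\sum_{m\ge0}\frac{1-q^m+q^{m+1}}{q\,(q;q)_m}\,|m\rangle .
\end{align*}
The first two are the vectors used in \cite{KS,KO2}.
\end{example}

We call $(u_1,u_2)$ {\em admissible} if it occurs in the following table,
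where $u\in\C^\times$ is arbitrary.
\begin{equation}\label{table}
\begin{array}{c|l}
A_2&(\I,\I),\quad (q^{\frac12},q^{\frac12})\\[1mm]
B_2&(\I,u),\quad (u,q)\\[1mm]
G_2&(\I,\I),\quad (q^{\frac12},q^{\frac32}),\quad (q^{\frac32},q^{\frac32})
\end{array}
\end{equation}
Note that $u_2=q$ for $B_2$ and $u_2=q^{\frac32}$ for $G_2$
both mean $u_2=q_2^{1/2}$.

\section{Special vectors in finite dimensional modules}\label{sec:3}
Let $M$ be a $U_q(sl_2)$-module and $\eta,\psi\in\hat F$.
We say that $\xi\in M$ {\em carries $\eta$ to $\psi$} if
\begin{equation*}
L(\xi\otimes\eta)=\xi\otimes\psi .
\end{equation*}
For fixed $\eta$ and $\psi$ such vectors form a subspace,
and the property is preserved by homomorphisms of modules.
If $\xi$ carries $\eta$ to $\psi$ and $\xi'$ carries $\psi$ to $\psi'$,
then $\xi'\otimes\xi$ carries $\eta$ to $\psi'$ by (\ref{L}).
A vector in a trivial module carries every $\eta$ to itself.
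An example is
$\theta_0=v_+\otimes v_--q\,v_-\otimes v_+\in V_1\otimes V_1$.

\begin{lemma}\label{le:one}
(i) For each $p\in\{-n,-n+2,\ldots,n\}$ there is a vector $\xi_{n,p}\in V_n$,
with nonzero highest and lowest components, which carries $\chi(u)$ to
$q^{p^2/2}u^p\chi(q^pu)$.

(ii) The vector $\theta=v_+\otimes v_++q\,v_-\otimes v_-$
carries $\chi(\I)$ to itself.
So does its image $\zeta\in V_2$,
whose middle component is zero and whose other two components are not.
\end{lemma}

\begin{proof}
(i) Write $\chi=\chi(u)$.
By (\ref{chi}) we may set $\psi=(\ap+u\ok)\chi=(\am-u^{-1}\ok)\chi$.
Then (\ref{L}) shows that $v_+-u^{-1}v_-$ carries $\chi$ to $\psi$.
From (\ref{osc}),
\begin{align*}
(\am-qu\ok)(\ap+u\ok)&=1+qu\,\ok\bigl(\am-\ap-(u+u^{-1})\ok\bigr),\\
(\ap+(qu)^{-1}\ok)(\am-u^{-1}\ok)&=1+(qu)^{-1}\ok\bigl(\am-\ap-(u+u^{-1})\ok\bigr).
\end{align*}
Applying both to $\chi$ gives
$(\am-qu\ok)\psi=\chi=(\ap+(qu)^{-1}\ok)\psi$.
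So $\psi$ solves the equation in (\ref{chi}) with $u$ replaced by $qu$,
and its vacuum component shows $\psi=q^{\frac12}u\,\chi(qu)$.
Replacing $u$ by $(q^pu)^{\pm1}$, we obtain vectors in $V_1$,
with both components nonzero, that carry
$q^{p^2/2}u^p\chi(q^pu)$ to the same expression with $p\pm1$ in place of $p$.
Take the tensor product of $n$ of them along a path from $0$ to $p$,
and project it to $V_n$.
The projection is injective on the highest and lowest weight spaces.

(ii) The coefficients of $v_+\otimes v_+$, $v_-\otimes v_-$,
$v_+\otimes v_-$, $v_-\otimes v_+$ in $L(\theta\otimes\,\cdot\,)$ are
\begin{equation*}
(\am)^2+q\ok^2,\quad \ok^2+q(\ap)^2,\quad q\ok(\ap-\am),\quad \ok(\ap-\am).
\end{equation*}
Since $\am\chi(\I)=\ap\chi(\I)$, they act on $\chi(\I)$ as $1,q,0,0$
by (\ref{osc}).
\end{proof}

The next proposition turns such rank one relations into the
relation (\ref{bp}).

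\begin{proposition}\label{pr:crit}
Let $\eta_i\in\hat F_i$ have vacuum coefficient $1$, with
$\eta_1=\eta_2$ in type $A_2$.
Let $\lambda$ be a positive multiple of a fundamental weight.
Suppose that $\xi\in M=V(\lambda)$ has nonzero highest and lowest components and
that
\begin{equation}\label{crit}
L_i(\xi\otimes\eta_i)\in\xi\otimes\hat F_i\qquad(i=1,2).
\end{equation}
Then $(\eta_1,\eta_2)$ is a boundary pair.
\end{proposition}

\begin{proof}
Name the words so that $\langle\lambda,\alpha_{i_l}^\vee\rangle=0$, and put
$D=\eta_\bi-\Phi^{-1}\eta_\bj$.
By Lemma \ref{le:Phi}, $D$ has no component along any $|0,\ldots,0,m\rangle$.
By (\ref{crit}) and (\ref{Phi}), there is $D'\in\hat F_\bi$ such that
\begin{equation}\label{DD}
L_\bi(\xi\otimes D)=\xi\otimes D' .
\end{equation}
Assume $D\neq0$.
Grade $F_\bi$ by the height $\hgt$ of $\wt$, and let $y$ be the
nonzero component of $D$ of the least degree, say $d$.

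By (\ref{wt}) the block of $L_\bi$ from $M_\mu$ to $M_\nu$ changes the degree by
\begin{equation*}
\hgt(w_0\mu-w_0\lambda)-\hgt(\nu-w_0\lambda).
\end{equation*}
The first term is nonnegative and vanishes only for $\mu=\lambda$.
The component of (\ref{DD}) in $M_{w_0\lambda}$ therefore shows that $D'$
has no term of degree less than $d$.
Next take the component in $M_\nu$ with $\nu\ne w_0\lambda$, in the degree
$d-\hgt(\nu-w_0\lambda)$.
The right side is zero, and on the left only $y$ and
the highest component of $\xi$ contribute. Hence
\begin{equation}\label{lead}
L_\bi(v_l\otimes y)\in v_0\otimes F_\bi .
\end{equation}
Here $v_k$ denotes an extremal vector of weight
$\lambda_k=s_{i_{k+1}}\cdots s_{i_l}\lambda$.
For $k\ge1$ it is killed by $e_{i_k}$, and $v_{k-1}$ is proportional to
$f_{i_k}^{n_k}v_k$, where $n_k=\langle\lambda_k,\alpha_{i_k}^\vee\rangle$.
The $n_k$ are the values of $\lambda$ on the positive coroots,
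so $n_l=0$ and $n_k>0$ for $k<l$.

Since $y$ is not a combination of the vectors $|0,\ldots,0,m\rangle$,
there is a largest $k<l$ such that $\am$ acting on the $k$th factor
does not kill $y$.
Put $Y=L_{i_k}\cdots L_{i_l}(v_l\otimes y)$.
By (\ref{hw}), $Y$ is a nonzero multiple of $L_{i_k}(v_k\otimes y)$, and
the term $p=n_k-1$ gives it a nonzero component in
$M_{\lambda_{k-1}+\alpha_{i_k}}\otimes F_\bi$.
On the other hand, for each $a\geq 1$ the space $U^-v_a$ contains $U^-v_{a-1}$ and
is a module over the $i_a$th copy of $U_{q_{i_a}}(sl_2)$.
So (\ref{lead}) implies
\begin{equation*}
Y\in L_{i_{k-1}}^{-1}\cdots L_{i_1}^{-1}(v_0\otimes F_\bi)
\subset U^-v_{k-1}\otimes F_\bi .
\end{equation*}
The weight $\lambda_{k-1}+\alpha_{i_k}$ does not occur in $U^-v_{k-1}$.
This contradiction proves $D=0$.
\end{proof}

\begin{proposition}\label{pr:xi}
If $(u_1,u_2)$ is admissible, then a vector $\xi$ as in
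Proposition \ref{pr:crit} exists for $\eta_i=\chi_i(u_i)$.
\end{proposition}

\begin{proof}
We use the following modules.
The $b_a$ form a weight basis, and an arrow labeled $i$ is the action of $f_i$
up to a nonzero scalar.
\begin{align*}
A_2,\ V(\varpi_1):&\quad b_1\xrightarrow{1}b_2\xrightarrow{2}b_3,\\
B_2,\ V(\varpi_1):&\quad b_1\xrightarrow{1}b_2\xrightarrow{2}b_3\xrightarrow{1}b_4,\\
B_2,\ V(\varpi_2):&\quad b_1\xrightarrow{2}b_2\xrightarrow{1}b_3\xrightarrow{1}b_4
\xrightarrow{2}b_5,\\
G_2,\ V(\varpi_1):&\quad b_1\xrightarrow{1}b_2\xrightarrow{2}b_3\xrightarrow{1}b_4
\xrightarrow{1}b_5\xrightarrow{2}b_6\xrightarrow{1}b_7 .
\end{align*}
For the index $i$, each module is the direct sum of its $i$-strings,
which are copies of $V_0,V_1,V_2$.
Suppose that on every string containing an arrow we prescribe
a vector with nonzero end components.
Consecutive strings of this kind share just one basis vector,
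which is an end of both.
Rescaling the prescribed vectors one after another from the left,
we can therefore glue them into a single vector $\xi$
with nonzero highest and lowest components.
Condition (\ref{crit}) holds if the nonzero components of $\xi$ in all the
$i$-strings carry $\eta_i$ to one and the same vector.
Lemma \ref{le:one} (i) offers the following choices.

\begin{enumerate}
\item[(a)] If $u_i=q_i^{1/2}$, then $\xi_{0,0}$, $\xi_{1,-1}$, $\xi_{2,0}$
all carry $\eta_i$ to itself.
\item[(b)] For any $u_i$, use $\xi_{1,1}$ on every copy of $V_1$.
\item[(c)] If $u_1=q^{\frac32}$, then $\xi_{1,-1}$ and $\xi_{2,-2}$
both carry $\eta_1$ to $q^{-1}\chi_1(q^{\frac12})$.
\end{enumerate}

For $(q^{\frac12},q^{\frac12})$ in type $A_2$ and
$(q^{\frac12},q^{\frac32})$ in type $G_2$, use (a) for both indices.
For $(u,q)$ in type $B_2$, take $V(\varpi_1)$ with (b) for $i=1$ and
(a) for $i=2$.
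For $(q^{\frac32},q^{\frac32})$ in type $G_2$, use (c) for $i=1$ and (a) for $i=2$.
In these last two cases no $1$-string is a copy of $V_0$.
For $(\I,u)$ in type $B_2$, take $V(\varpi_2)$ with $\zeta$ on
$\{b_2,b_3,b_4\}$ and (b) for $i=2$.
The $1$-strings $\{b_1\}$ and $\{b_5\}$ cause no trouble because
$\zeta$ carries $\eta_1$ to itself,
and the component of $\xi$ in the $2$-string $\{b_3\}$ is zero.

It remains to treat $(\I,\I)$ in types $A_2$ and $G_2$.
We construct a vector in $V(\varpi_1)\otimes V(\varpi_1)$
that carries each $\eta_i$ to itself and has nonzero highest and lowest components.
Its projection to $V(2\varpi_1)$ is then the required $\xi$.
Abbreviate $b_a\otimes b_{a'}$ to $(a,a')$.
For $A_2$, glue $(1,1)$, $(2,2)$, $(3,3)$ by two copies of $\theta$.
For $G_2$, start from $\zeta\otimes\zeta$ in the tensor square of
$\{b_3,b_4,b_5\}$, which involves only $(3,3),(5,5),(3,5),(5,3)$.
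Extend it along the four arms
\begin{align*}
&(3,3),\,(2,2),\,(1,1)\quad\text{and}\quad(5,5),\,(6,6),\,(7,7)
&&\text{by copies of $\theta$},\\
&(3,5),\,(2,6),\,(1,7)\quad\text{and}\quad(5,3),\,(6,2),\,(7,1)
&&\text{by copies of $\theta_0$}.
\end{align*}
On each arm the first two vectors lie in a tensor product of two $2$-strings,
the last two lie in a tensor product of two $1$-strings,
and the last one spans a trivial module for $i=2$.
Thus for each $i$ the whole vector is a sum of multiples of
$\zeta\otimes\zeta$, $\theta$ and trivial vectors,
all of which carry $\eta_i$ to itself.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{th:main}
The boundary pairs other than $(|0\rangle,|0\rangle)$ are exactly the following.

\vspace{0.1cm}\noindent
(i) The pairs $(\chi_1(u_1),\chi_2(u_2))$ with $(u_1,u_2)$ in the table
(\ref{table}).

\vspace{0.1cm}\noindent
(ii) In type $B_2$, the additional pair $((\I)^\oh\chi_1(\I),\,\chi_2(\I))$.

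\vspace{0.1cm}\noindent
In particular (\ref{conj}) and its dual are valid.
\end{theorem}

The relation (\ref{conj}) is the entry $(q^{\frac12},q^{\frac32})$ for $G_2$.
The vectors of \cite{KP1,KP2} are the entries
$(q^{\frac12},q)$, $(\I,q)$ and $(\I,\I)$ for $B_2$.

\begin{proof}
The pairs in (i) are boundary pairs by
Propositions \ref{pr:crit} and \ref{pr:xi}.
For (ii), apply $t^{\wt}$ with $t=(\I,1)$ to the entry $(\I,\I)$.
It acts as $(\I)^\oh$ at the two short roots and as $(\pm1)^\oh$
at the two long roots, where only even states occur.
The rest of the proof shows that there are no other pairs.

\vspace{0.1cm}\noindent
{\em Step 1. Translation to $U^+$.}
Let $T_i$ be the braid group action with
\begin{equation*}
T_i(e_j)=\sum_{k=0}^{-a_{ij}}(-q_i)^ke_i^{(k)}e_je_i^{(-a_{ij}-k)}\quad(j\neq i),
\qquad e_i^{(k)}=e_i^k/[k]_{q_i}!.
\end{equation*}
Put $e_{\beta_k}^{(m)}=T_{i_1}\cdots T_{i_{k-1}}(e_{i_k}^{(m)})$ and
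$E_\bi^{\bf m}=e_{\beta_1}^{(m_1)}\cdots e_{\beta_l}^{(m_l)}$.
The main theorem of \cite{KOY} states that these PBW bases of $U^+$ are related by
\begin{equation*}
E_\bj^{\bf m}=\sum_{\bf n}\Phi^{\bf m}_{\bf n}E_\bi^{\bf n},
\qquad\text{where}\quad
\Phi|{\bf n}\rangle=\sum_{\bf m}\Phi^{\bf m}_{\bf n}|{\bf m}\rangle .
\end{equation*}
Hence a boundary pair defines a linear form $\varphi$ on $U^+$ such that
\begin{equation}\label{phi}
\varphi(E_\bi^{\bf m})=c_{i_1,m_1}\cdots c_{i_l,m_l}
\qquad\text{for both choices of the word $\bi$}.
\end{equation}

Define $\partial_i$ on $U^+$ by $\partial_i1=0$ and
$\partial_i(e_jx)=\delta_{ij}x+q_i^{-a_{ij}}e_j\partial_ix$.
We use three standard facts.
First, $U^+$ has a nondegenerate symmetric form with $(1,1)=1$ and
$(e_ix,y)=(x,\partial_iy)$ \cite[Sec.3.4]{Ka}.
Second, $\ker\partial_i$ is spanned by the $E_\bi^{\bf m}$ with $m_1=0$,
for the word beginning with $i$ \cite[Chaps.38, 40]{Lu}.
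Third, $e_j^ne_i^{1-na_{ij}}\in e_iU^+$ for $j\ne i$
by the higher order Serre relations \cite[Chap.7]{Lu}.
Taking adjoints, the third fact gives
\begin{equation}\label{serre}
\partial_i^{1-na_{ij}}\partial_j^n\,y=0\qquad(y\in\ker\partial_i).
\end{equation}

Let $X\in\hat U^+$, an infinite sum of weight vectors, be defined by
$\varphi=(X,\cdot\,)$.
For $y,y'\in\ker\partial_i$ one has
\begin{equation*}
(e_i^my,e_i^ny')=\delta_{mn}\,q_i^{-\frac{m(m-1)}2}[m]_{q_i}!\,(y,y'),\qquad
\varphi(e_i^my)=[m]_{q_i}!\,c_{i,m}\,\varphi(y).
\end{equation*}
It follows that
\begin{equation}\label{X}
X=g_i(e_i)X_i,\qquad \partial_iX_i=0,\qquad
g_i(z)=\sum_{m\ge0}q_i^{\frac{m(m-1)}2}c_{i,m}z^m ,
\end{equation}
where $X_i$ has constant term $1$.
On power series in $e_i$ the map $\partial_i$ acts as
\begin{equation*}
D_ig(z)=\frac{g(z)-g(q_i^{-2}z)}{(1-q_i^{-2})z}.
\end{equation*}
So (\ref{X}) implies
\begin{equation}\label{H}
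\partial_i^nX=H_{i,n}(e_i)X,\qquad H_{i,n}=(D_i^ng_i)/g_i .
\end{equation}
For $n=1$ this reads $\varphi(e_ix)=\varphi(H_{i,1}(\partial_i)x)$.
Thus $\varphi$ is determined by $g_1$ and $g_2$, and each of its values
is a polynomial in their coefficients.

If $g_i=1$, then $g_j(e_j)$ with $j\ne i$ solves (\ref{H}), so it equals $X$.
Then $\varphi$ vanishes on the weights $m\,s_i\alpha_j$ for $m\ge1$,
and (\ref{phi}) gives $g_j=1$ as well.
From now on we assume that $g_1\neq1$ and $g_2\neq1$.

\vspace{0.1cm}\noindent
{\em Step 2. A polynomiality condition.}
Let $j\ne i$ and $a=-a_{ij}$. We claim:
\begin{equation}\label{claim}
\text{if $z^d$ occurs in $H_{j,n}(z)$, then }\
\frac{g_i(q_i^{ad}z)}{g_i(q_i^{an}z)}\ \text{ is a polynomial.}
\end{equation}
Indeed, $X_i=g_i(e_i)^{-1}X$ and (\ref{H}) give
\begin{equation*}
\partial_j^nX_i=ZX_i,\qquad Z=g_i(q_i^{an}e_i)^{-1}H_{j,n}(e_j)\,g_i(e_i).
\end{equation*}
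Since $X_i$ is invertible and killed by $\partial_i$, (\ref{serre}) yields
$\partial_i^{an+1}Z=0$.
The element $e_je_i-q_i^ae_ie_j$ is killed by $\partial_i$, so
$\partial_i$ descends to the quotient of $U^+$ by the ideal that it generates.
This quotient is a quantum plane with basis $e_i^be_j^d$,
because both Serre relations follow from $e_je_i=q_i^ae_ie_j$.
There the part of $Z$ of degree $d$ in $e_j$ is a nonzero multiple of
$g_i(q_i^{an}e_i)^{-1}g_i(q_i^{ad}e_i)\,e_j^d$, and $\partial_i$ acts on
the coefficient of $e_j^d$ as $D_i$.
A series killed by a power of $D_i$ is a polynomial, which proves (\ref{claim}).

\vspace{0.1cm}\noindent
{\em Step 3. The form of $g_1$ and $g_2$.}
Choose $n\ge1$ with $c_{j,n}\neq0$.
Then $H_{j,n}(0)\neq0$, so $g_i(z)/g_i(q_i^{an}z)$ is a polynomial.
If some $z^d$ with $d\ge2$ occurred in $H_{j,1}$, then
$g_i(q_i^{a(d-1)}z)/g_i(z)$ would be a polynomial as well.
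By telescoping, both $g_i(z)/g_i(q_i^{an(d-1)}z)$ and its reciprocal
would be polynomials, which forces $g_i=1$.
Therefore $\deg H_{j,1}\le1$.
Equivalently, $g_j(q_j^{-2}z)/g_j(z)$ is a polynomial of degree at most $2$, so
\begin{equation*}
g_j(z)=(A_jz,B_jz;q_j^2)_\infty,\qquad (A_j,B_j)\ne(0,0)\qquad(j=1,2).
\end{equation*}

Suppose that $A_j+B_j\neq0$ and that $a=-a_{ij}$ is odd.
Then $c_{j,1}\neq0$, so by (\ref{claim}) every zero of the entire function
$g_i(q_i^az)$ is a zero of $g_i(z)$.
We may assume $A_i\ne0$.
The zero $A_i^{-1}q_i^{-a}$ is not in $A_i^{-1}q_i^{2\Z}$.
Hence $B_i\ne0$ and $B_i/A_i\in q_i^{a-2\Z_{\ge0}}$,
and then the same holds for $A_i/B_i$. This shows
\begin{equation*}
A_iB_i\neq0,\qquad A_i/B_i=q_i^p\ \text{ with $p$ odd and } |p|\le a .
\end{equation*}
In particular $A_i+B_i\neq0$.
In types $A_2$ and $G_2$ this argument applies in both directions,
and in type $B_2$ it applies to $(i,j)=(2,1)$.
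Comparing with (\ref{gen}), we conclude that
\begin{equation}\label{tu}
\eta_i=t_i^\oh\chi_i(u_i)\quad(i=1,2),\qquad
t_1t_2\ne0,\quad (u_1,u_2)\text{ admissible},
\end{equation}
with one possible exception.
In type $B_2$ we may have $A_iB_i=0$ for the index $i$ at which $u_i$
is arbitrary in (\ref{table}).
Then $\eta_i$ is the limit of $t_i^\oh\chi_i(u_i)$ as $t_i\to0$
with $t_iu_i$ fixed, and the other vector is as in (\ref{tu}).

\vspace{0.1cm}\noindent
{\em Step 4. The constants $t_i$.}
Let $\varphi_u$ be the form attached to the boundary pair
$(\chi_1(u_1),\chi_2(u_2))$.
The form $t^{\wt}\varphi_u$ satisfies (\ref{X}) with the series $g_i$
belonging to $t_i^\oh\chi_i(u_i)$.
By Step 1, $\varphi$ equals $t^{\wt}\varphi_u$,
or its limit in the exceptional case.
Evaluate it on $e_{\beta_k}^{(m)}$ and use (\ref{phi}).
In the exceptional case the root $s_i\alpha_j$, $j\neq i$, contains $\alpha_i$,
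so we get $c_{j,m}=0$ for $m\ge1$, a contradiction.
In the case (\ref{tu}) we get
\begin{equation*}
(t^{\beta_k})^\oh\chi_{i_k}(u_{i_k})=t_{i_k}^\oh\chi_{i_k}(u_{i_k})
\end{equation*}
for all $k$ and both words.
Write $t\sim_it'$ if $t=t'$, or if $t=-t'$ and $u_i^2=-1$.
This is the condition for $t^\oh\chi_i(u_i)=t'^{\,\oh}\chi_i(u_i)$.
The roots $s_2\alpha_1=\alpha_1+\alpha_2$ and
$s_1\alpha_2=r\alpha_1+\alpha_2$ give
\begin{equation*}
t_2\sim_11,\qquad t_1^r\sim_21,
\end{equation*}
and in type $G_2$ the short root $2\alpha_1+\alpha_2$ also gives $t_1t_2\sim_11$.
In types $A_2$ and $G_2$ the two relations $\sim_1$ and $\sim_2$ coincide,
so $\eta_i=\chi_i(u_i)$.
In type $B_2$ with $u_1^2\neq-1$ we have $u_2=q$, $t_2=1$ and $t_1=\pm1$,
and the sign is absorbed in $u_1$.
In type $B_2$ with $u_1^2=-1$ we have $t_2=\pm1$, which is absorbed in $u_2$.
Then either $t_1=\pm1$, or $u_2^2=-1$ and $t_1=\pm\I$.
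These are the cases (i) and (ii).
\end{proof}

We turn to the application for which (\ref{conj}) was proposed.
Kuniba \cite[Secs.3, 4]{K1} gave explicit operators
${\sf L}$ on $(\C^2)^{\otimes2}\otimes F_2$ and
${\sf J}$ on $(\C^2)^{\otimes3}\otimes F_1$ and proved that
\begin{equation}\label{qre}
{\sf L}_{124}{\sf J}_{1325}{\sf L}_{236}{\sf J}_{2137}{\sf L}_{318}{\sf J}_{3219}\,\Fm
=\Fm\,{\sf J}_{2319}{\sf L}_{138}{\sf J}_{1237}{\sf L}_{326}{\sf J}_{3125}{\sf L}_{214}.
\end{equation}
Here $1,2,3$ label copies of $\C^2$, and $4,\ldots,9$ label the factors of
$(F_2\otimes F_1)^{\otimes3}$, on which $\Fm$ acts.
Let $n\ge1$ and ${\bf V}=(\C^2)^{\otimes n}$.
For two boundary pairs of type $G_2$ define
\begin{align*}
R(z)&=\langle\eta'_2|z^\oh{\sf L}^{(1)}\cdots{\sf L}^{(n)}|\eta_2\rangle
\in\mathrm{End}({\bf V}^{\otimes2})[[z]],\\
G(z)&=\langle\eta'_1|z^\oh{\sf J}^{(1)}\cdots{\sf J}^{(n)}|\eta_1\rangle
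\in\mathrm{End}({\bf V}^{\otimes3})[[z]].
\end{align*}
The $a$th factor acts on the $a$th $\C^2$ in each copy of ${\bf V}$,
and all factors share one Fock space.

\begin{corollary}\label{co:G2}
For every $n$ and each of the nine choices of $(\eta_1,\eta_2)$ and
$(\eta'_1,\eta'_2)$ from the $G_2$ row of (\ref{table}),
the $G_2$ reflection equation
\begin{align*}
&R_{12}(x)G_{132}(xy)R_{23}(x^2y^3)G_{213}(xy^2)R_{31}(xy^3)G_{321}(y)\\
&\qquad=G_{231}(y)R_{13}(xy^3)G_{123}(xy^2)R_{32}(x^2y^3)G_{312}(xy)R_{21}(x)
\end{align*}
holds on ${\bf V}^{\otimes3}$.
\end{corollary}

\begin{proof}
We follow the reduction in \cite{K1}.
Use (\ref{qre}) $n$ times to move $\Fm$ through $n$ layers, and
collect the factors that act on the same Fock space.
Multiply by
$x^{\oh_4}(xy)^{\oh_5}(x^2y^3)^{\oh_6}(xy^2)^{\oh_7}(xy^3)^{\oh_8}y^{\oh_9}$,
which commutes with $\Fm$ by Lemma \ref{le:Phi} (i).
Now evaluate between the covector and the vector given by
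$(\eta'_2\otimes\eta'_1)^{\otimes3}$ and $(\eta_2\otimes\eta_1)^{\otimes3}$.
Both are fixed by $\Fm$, by Theorem \ref{th:main} and Lemma \ref{le:Phi} (ii).
\end{proof}

In all nine cases $R(z)$ is one of the solutions to the Yang-Baxter equation
constructed in \cite{KS}.
When both pairs are $(q^{\frac12},q^{\frac32})$, we recover up to scalar factors
the solution $(R^{\rm bv},G^{\rm bv})$ of \cite{K1},
which is now unconditional.

\begin{remark}
The same argument applies to the quantized reflection equation of \cite{KP1}.
Using the $B_2$ family $(u,q)$ on both sides, one obtains
matrix product $K$ matrices with two free parameters
for the spin representation of type $D^{(2)}_{n+1}$.
\end{remark}

\section{Generalizations}\label{sec:gen}
Let $\g$ now be any symmetrizable Kac-Moody algebra, with Weyl group $W$,
and let $M$ be an integrable $U_q(\g)$-module.
The operators $L_i$ are defined as before.
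Call a family $(u_i)$ admissible if its restriction to every subdiagram of type
$A_2$, $B_2$ or $G_2$ is admissible, with $q$ in (\ref{table})
replaced by the $q_i$ of the shorter root.
Nothing is required of the other pairs of nodes.
Given admissible families $(u_i)$ and $(u'_i)$, define $S_i(z)$ by (\ref{S}) with
$\eta_i=\chi_i(u_i)$ and $\eta'_i=\chi_i(u'_i)$.

\begin{theorem}\label{th:gen}
Let $w=s_{i_1}\cdots s_{i_n}\in W$ be a reduced expression and
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$.
Then $S_{i_1}(x^{\beta_1})\cdots S_{i_n}(x^{\beta_n})$ depends only on $w$.
\end{theorem}

\begin{proof}
Any two reduced expressions are connected by braid moves,
so it suffices to treat one move.
It involves a rank two subalgebra of finite type,
over which $M$ is a sum of finite dimensional modules.
If $a_{ij}=0$, then $S_i$ and $S_j$ commute.
Otherwise the move is (\ref{braid}) with $x_1,x_2$ replaced by
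monomials in the $x_i$, and it holds by Theorem \ref{th:main}.
\end{proof}

The families $u_i=\I$ and $u_i=q_i^{1/2}$ are admissible for every $\g$.
In type $B_n$ one may also take $u_i=q_i^{1/2}$ at the long roots and
an arbitrary value at the short root.
In type $C_n$ one may take $u_i=\I$ at the short roots and
an arbitrary value at the long root.

Lemma \ref{le:one} also gives the eigenvalues of these operators.
Drop the index $i$ and consider a component $V_n$ of $M$.
By (\ref{gen}) the $c_m(u)$ are rescaled continuous $q^{-2}$-Hermite polynomials,
whose Mehler formula \cite{IM} reads
\begin{equation*}
\langle\chi(u')|z^\oh|\chi(u)\rangle
=\frac{(-qzuu',\,-qzu/u',\,-qzu'/u,\,-qz/(uu');\,q^2)_\infty}{(z^2;q^2)_\infty}.
\end{equation*}
Thus $S(z)\xi_{n,p}=\rho_p(z)\xi_{n,p}$ with
$\rho_p(z)=q^{p^2/2}u^p\langle\chi(u')|z^\oh|\chi(q^pu)\rangle$, and
\begin{equation*}
\frac{\rho_{p+2}(z)}{\rho_p(z)}
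=\frac{(q^{p+1}u+zu')(q^{p+1}u+z/u')}{(1+q^{p+1}zuu')(1+q^{p+1}zu/u')} .
\end{equation*}
For generic $u$ and $u'$ the $n+1$ eigenvalues are distinct,
so this is the spectral decomposition of $S(z)$.
It determines $S(z)$ for all $u$ and $u'$ by continuity.

We have not identified the matrices $G(z)$ of Corollary \ref{co:G2}
as intertwiners of a quantum affine algebra or of a coideal subalgebra,
in the way that \cite{KS,KO2} identify the reductions in type $A_2$.
It would be interesting to do so, especially for the new vector
$\chi(q^{\frac32})$.

\end{document}
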